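\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polynomial bounds for induced subgraphs\\ with $k$ vertices of maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $C$ such that, in every graph with at least $k^C$ vertices and maximum degree $\Delta$, one can delete at most $k^C\sqrt\Delta$ vertices so that at least $k$ of the remaining vertices have maximum degree. Thus the constant in the Caro--Yuster conjecture, recently shown to be finite by Liu and Zeng, is polynomial in $k$. In particular, the maximum-degree relaxation of the Erd\H os--Fajtlowicz--Staton problem has a polynomial answer.
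\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Caro, Shapira and Yuster~\cite{CSY} showed that $k$ equal degrees can be forced in a large graph by deleting a number of vertices that depends only on $k$. The problem changes when the repeated degree has to be the maximum degree. Let $f_k(G)$ be the least number of vertices whose deletion from $G$ leaves a graph with at least $k$ vertices of maximum degree. Ramsey's theorem shows that $f_k(G)$ exists when $|V(G)|\ge R(k,k)$.

Caro and Yuster~\cite{CY10} conjectured that $f_k(G)=O_k(\sqrt{|V(G)|})$ and proved this for $k\le3$. Caro, Lauri and Zarb~\cite{CLZ} proposed the stronger bound $f_k(G)\le a_k\sqrt{\Delta(G)}$ and showed that $a_k$ must grow at least linearly. Gir\~ao and Popielarz~\cite{GP} obtained $k$ equal degrees within a constant of the maximum, and Liu and Zeng~\cite{LZ} recently proved both conjectures. Their value of $a_k$ comes from $2k-2$ nested applications of the hypergraph Ramsey theorem. We show that $a_k$, and also the number of vertices required, can be taken polynomial in $k$.

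\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge2$, every graph $G$ on at least $\min\{R(k,k),k^C\}$ vertices satisfies $f_k(G)\le k^C\sqrt{\Delta(G)}$.
\end{theorem}

Hence the best constant satisfies $\log a_k=\Theta(\log k)$. Even the existence of $f_k(G)$ in this range is a Ramsey-type question. Erd\H os, Fajtlowicz and Staton asked how many vertices force a regular induced subgraph of order at least $k$. As a relaxation, Caro and Yuster~\cite{CY20} defined $h(k)$ to be the least integer such that every graph on more than $h(k)$ vertices has an induced subgraph with at least $k$ vertices of maximum degree. They gave the bounds $\Omega(k^{3/2}/\sqrt{\log k})\le h(k)<R(k,k)$. The central step towards Theorem~\ref{thm:main} closes this exponential gap.

\begin{theorem}\label{thm:h}
There is an absolute constant $C$ such that $h(k)\le k^C$ for every $k\ge2$.
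\end{theorem}

Our exponents are very large, and we do not optimize them. The proof has three parts. Sections~\ref{sec:free} and~\ref{sec:round} find, in a $0/1$ matrix, many rows whose sums can be adjusted freely at polynomial cost. Sections~\ref{sec:conf} and~\ref{sec:h} prove Theorem~\ref{thm:h}: at a suitable scale a graph resembles a blow-up of a small graph that already contains a solution, and solutions can be multiplied by substitution. Section~\ref{sec:main} controls the number of deletions.

Several ideas come from earlier work. The greedy deletion of vertices of large degree follows~\cite{GP}. The set spanning the fewest edges, and the final step with a clique, are from~\cite{LZ}. Our partitions are modelled on ultra-strong regularity~\cite{LS,FPS}, and the use of an extremal scale on the work of Nguyen, Scott and Seymour~\cite{NSS}. The two second-moment rank estimates are versions of the design matrix bound~\cite{BDWY}, one of them combined with outlier removal as in~\cite{DV}. Zero sums are used as in~\cite{AFK}.

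\paragraph{Notation.}
Let $\tp(G)$ be the largest number of vertices of maximum degree in an induced subgraph of $G$. We write $d_U(v)$ for the number of neighbours of $v$ in $U$, $e(U)$ for the number of edges in $U$, $\mathbf 1_{uv}$ for the indicator of adjacency, and $\osc f=\max f-\min f$. The notation $a\ll b$ means that $b$ is a sufficiently large fixed power of $a$. The exponents in such a chain are absolute constants chosen from left to right, and $k$ is then taken large; in particular the logarithm of each parameter is less than $k$. Constants are local to their subsections.

\section{Proof of the Main Theorem}

Besides standard tools, we use two results.

\begin{lemma}[Olson~\cite{Olson}]\label{lem:olson}
For a prime $p$, every sequence of more than $r(p-1)$ vectors in $\mathbb F_p^r$ has a nonempty subsequence with sum zero.
\end{lemma}

\begin{lemma}[Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ}]\label{lem:cut}
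There is $\varepsilon>0$ such that, for large $e$, every graph with $e$ edges has a clique of order at least $e^{1/4}$ or a cut with at least $e/2+e^{1/2+\varepsilon}$ edges.
\end{lemma}

\subsection{Free sets of rows}\label{sec:free}

Let $A$ be a set of \emph{rows}. A \emph{column} is a function $v:A\to\{0,1\}$, and we consider a finite family of columns with repetitions allowed. In a graph, a vertex $v$ is regarded as the column $a\mapsto\mathbf 1_{av}$. For weights $y$ on the columns put $d_y=\sum_v y(v)v$, and for a set $U$ of columns put $d_U=\sum_{v\in U}v$. A column \emph{distinguishes} $a,a'$ if $v(a)\ne v(a')$. For $\varphi\in\mathbb R^I$ with $I\subseteq A$, write $\varphi\cdot f=\sum_{a\in I}\varphi(a)f(a)$.

A set $I$ of rows is \emph{$\Lambda$-independent} if, for every nonzero $\varphi\in\mathbb R^I$, the columns with $\varphi\cdot v\ne0$ have measure at least $\Lambda$. The measure is counting measure unless a distribution is named. The set is a \emph{$\Lambda$-antichain} if, for all distinct $a,a'\in I$, at least $\Lambda$ columns have $v(a)=1$ and $v(a')=0$.

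\begin{lemma}\label{lem:peel}
Given a set $R$ of rows and $\rho>0$, one can delete columns of measure at most $|R|\rho$ so that, on the remaining columns, every linearly independent subset of $R$ is $\rho$-independent.
\end{lemma}
\begin{proof}
While some set $\{v:\varphi\cdot v\neq0\}$ is nonempty and has measure less than $\rho$, delete it. Each step lowers the rank.
\end{proof}

Let $\pi$ be a probability distribution on the columns. Call $I$ \emph{$T$-free for $\pi$} if every $z:I\to[-1,1]$ differs by a constant from $d_y|_I$ for some $0\le y\le T\pi$. Subsets of $I$ are then $T$-free too. By separation of convex sets, the definition is equivalent to
\begin{equation}\label{eq:dual}
T\,\E_{v\sim\pi}(\varphi\cdot v)_+\ge\|\varphi\|_1\quad\text{for every $\varphi\in\mathbb R^I$ with sum zero}.
\end{equation}
When verifying this we use that $\varphi\cdot d_y\le T'\,\E_\pi(\varphi\cdot v)_+$ whenever $0\le y\le T'\pi$.

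\begin{theorem}\label{thm:free}
There are $c,C>0$ such that the following holds for large $m$ and every positive integer $\Lambda$. If a set $A$ of $m$ rows is $m^5\Lambda$-independent and an $m^5\Lambda$-antichain, then some $I\subseteq A$ with $|I|\ge m^c$ is $m^C$-free for a distribution $\pi$ with $\max\pi\le m/\Lambda$.
\end{theorem}

We start with three lemmas of linear algebra.

\begin{lemma}\label{lem:basis}
Let $X$ be a finite set in a Euclidean space, $\ell\ge1$ an integer and $s>0$. There is $Y\subseteq X$ with $|Y|\le\ell$ such that $\|\sum_{y\in Y}c_yy\|\ge s\max|c_y|$ for all real $c_y$. Moreover, if $|Y|<\ell$, then every $x\in X$ is within $s$ of its projection onto the span of $Y$, and this projection has coefficients in $[-1,1]$.
\end{lemma}
\begin{proof}
Maximize $s^{-|Y|}$ times the volume of the parallelepiped spanned by $Y$, subject to $|Y|\le\ell$. Compare with $Y-y$, $Y+x$ and $Y-y+x$.
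\end{proof}

\begin{lemma}\label{lem:balanced}
Let $|I|=\ell$, $g_i:I\to[0,1]$ and $\lambda_i\ge0$. Suppose that $\sum_i\lambda_i(\varphi\cdot g_i)^2\ge s^2\|\varphi\|_\infty^2$ for all $\varphi$, and $\osc\sum_i\lambda_ig_i\le s^2/(2\ell^2)$. Then $\sum_i\lambda_i(\varphi\cdot g_i)_+\ge s^2\|\varphi\|_1/(4\ell^2)$ whenever $\varphi$ has sum zero.
\end{lemma}
\begin{proof}
Since $|\varphi\cdot g_i|\le\|\varphi\|_1\le\ell\|\varphi\|_\infty$, we have $\sum\lambda_i|\varphi\cdot g_i|\ge s^2\|\varphi\|_1/\ell^2$. The oscillation bound shows that $|\sum\lambda_i\,\varphi\cdot g_i|$ is at most half of this lower bound.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $x$ be a large integer, $0<\rho\le1$, and $R$ a set of $x^{200}$ rows. Suppose that any two rows are distinguished with $\pi_0$-probability at least $1/x$, and that $R$ is $\rho$-independent for $\pi_1$. Then some $x$ rows are $(x^{100}/\rho)$-free for $\pi=(\pi_0+\pi_1)/2$.
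\end{lemma}
\begin{proof}
Choose $R_1\subseteq R$ of size at least $x^{193}$ on which $\osc d_{\pi_0}\le x^{-7}$. Apply Lemma~\ref{lem:basis} to these rows in $L^2(\pi_0)$, with parameters $x$ and $x^{-2}$. If it returns $x$ rows, Lemma~\ref{lem:balanced} finishes the proof. Otherwise it returns $a_1,\dots,a_j$ with $j<x$, and we put $g_i(a)=\ip a{a_i}$. For distinct $a,a'\in R_1$,
\[
1/x\le\|a-a'\|^2\le2\sum_i|g_i(a)-g_i(a')|+2x^{-2},
\]
so $|g_i(a)-g_i(a')|\ge x^{-3}$ for some $i$.

Put $n=x^6$ and $s=x^{-28}$. Consider the functions $d_\sigma$ on $R_1$, where $\sigma$ is $\pi_1$ conditioned on an event of probability at least $\rho/(8n)$. These functions and the $g_i$ have the form $d_y$ with $0\le y\le(16n/\rho)\pi$. Apply Lemma~\ref{lem:basis} to the $d_\sigma$ in $L^2(R_1)$, with uniform probability measure and parameters $n,s$. Let $h_1,\dots,h_p$ be the result.

\emph{Case 1: $p=n$.} Write $h(a)=(h_i(a))_i\in\mathbb R^n$, $\Sigma=\E_a\,h(a)h(a)^{\mathsf T}$ and $H(a)=\Sigma^{-1/2}h(a)$. The eigenvalues of $\Sigma$ are at least $s^2/n$, so $|H(a)|^2\le x^{68}$. Also $\E_a|H(a)|^2=\E_{a,a'}\ip{H(a)}{H(a')}^2=n$.

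Choose $\xi_i\in[0,1]$ independently and uniformly. Partition $R_1$ into $L=2x^{66}$ classes according to the interval of length $x^{-59}$ containing the value of $\sum h_i+n\sum\xi_ig_i$. Two distinct rows share a class with probability at most $2x^{-62}$. Put $\Sigma_D=|R_1|^{-1}\sum_{a\in D}H(a)H(a)^{\mathsf T}$ for a class $D$. In Frobenius norm,
\begin{equation}\label{eq:frob}
\E_\xi\sum_D\|\Sigma_D\|^2\le2x^{-62}n+x^{136}/|R_1|\le3x^{-56}.
\end{equation}
Suppose that in each class all the $h(a)$ lie within $s/2$ of a subspace of dimension less than $x$. Then the $H(a)$ lie within $\sqrt n/2$ of such a subspace, with projection $P_D$ say. So $\sum_D\operatorname{tr}(P_D\Sigma_D)\ge3n/4$, and Cauchy--Schwarz gives $\sum_D\|\Sigma_D\|^2\ge9n^2/(16Lx)>x^{-55}/4$. By \eqref{eq:frob}, this fails for some $\xi$. Hence Lemma~\ref{lem:basis}, applied to the $h(a)$ with parameters $x,s/2$, returns $x$ rows of one class. Now apply Lemma~\ref{lem:balanced}, with weight $1$ on each $h_i$ and $n\xi_i$ on $g_i$.

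\emph{Case 2: $p<n$.} Let $\Pi$ be the projection onto the span of the $h_i$, and put $\theta=x^{-13}$. Call $a\in R_1$ a \emph{spike} if $|(v-\Pi v)(a)|\ge\theta$ with $\pi_1$-probability at least $\rho/(4n)$. Fewer than $2n$ rows are not spikes. Indeed, given $2n$ such rows, $\rho$-independence provides $2n$ columns which form a nonsingular $0/1$ matrix on them and satisfy $|v-\Pi v|<\theta$ there. This matrix is entrywise within $\theta$ of one of rank less than $n$. Its determinant thus has absolute value at most $(2n)^n(2n\theta)^n<1$, which is impossible.

For each spike $a$, conditioning on one sign gives one of our functions $d_{\sigma_a}$ such that $r_a=d_{\sigma_a}-\Pi d_{\sigma_a}$ satisfies $|r_a(a)|\ge\theta$ and $\|r_a\|\le s$. Choose a set $R_2$ of at least $x^{-22}|R_1|$ spikes on which $r_a(a)$ has a fixed sign and $\osc\sum h_i\le x^{-15}$. The mean of $|r_a|$ on $R_2$ is at most $x^{-17}$. A random choice therefore gives $a_1,\dots,a_x\in R_2$ with $\sum_{i\ne l}|r_{a_i}(a_l)|\le x^{-15}$; these rows are necessarily distinct.

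Given $\varphi$ with sum zero on them, choose $i$ with $\varphi(a_i)r_{a_i}(a_i)\ge\theta\|\varphi\|_1/(2x)$. The function $g=r_{a_i}+\sum h_l$ is a combination of $d_{\sigma_{a_i}}$ and the $h_l$ with coefficients in $[0,2]$. It satisfies $\varphi\cdot g\ge(\theta/(2x)-2x^{-15})\|\varphi\|_1\ge x^{-15}\|\varphi\|_1$, which proves \eqref{eq:dual}.
\end{proof}

Now let $A,m,\Lambda$ be as in Theorem~\ref{thm:free}. Put $\kappa=4500$, $\lambda=2\kappa^2$ and $L=2^{16}$. A \emph{scale} is a power of two exceeding a large absolute constant. A scale $t$ is \emph{critical} for $B\subseteq A$ if one of the following holds.
\begin{itemize}
\item[(F$_t$)] There are a distribution $\pi_0$ with $\max\pi_0\le1/\Lambda$ and $P\subseteq B$ with $|P|\ge|B|/(8t)$ such that each $a\in P$ is \emph{close} to at most $2|B|/t^\kappa$ rows of $B$. Here two rows are close if they are distinguished with $\pi_0$-probability less than $t^{-7}$.
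\item[(S$_t$)] There are $P\subseteq B$ with $|P|\ge|B|/t^\lambda$ and $e\in\{0,1\}$ such that, for each $a\in P$, at least $\Lambda/t$ columns take the value $e$ at $a$ and on at most $|P|/t$ rows of $P$.
\end{itemize}
Critical scales are at most $|B|$. A \emph{$t$-partition} of $B$ is a family of disjoint \emph{parts} of size $\lceil|B|/t^{\kappa+2}\rceil$, covering all but at most $|B|/t$ rows, such that the parts on which any given column is nonconstant cover at most $|B|/t$ rows. If $|B|\le t^{\kappa+2}$, the singletons form one.

\begin{lemma}\label{lem:partition}
If $t$ is not critical for $B$, then $B$ has a $t$-partition after at most $3m\Lambda$ columns are discarded.
\end{lemma}
\begin{proof}
Assume $|B|>t^{\kappa+2}$. A set is \emph{small} if it has at most $|B|/t^\kappa$ rows. A column is \emph{mixed} on $D$ if it takes each value on more than $|D|/t^3$ rows of $D$. Start with the single atom $B$. While some column is mixed on nonsmall atoms covering more than $|B|/t$ rows, split all atoms by that column. At each step more than $|B|/t^4$ rows of nonsmall atoms fall into the smaller half. This happens to a row at most $\kappa\log_2t+1$ times, so there are at most $t^5$ steps. If small atoms finally cover at least $|B|/(4t)$ rows, call the set of columns used a \emph{witness}, discard it, and start again.

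Suppose that we obtain $\Lambda$ witnesses. Let $\pi_0$ choose a random witness and then a random column in it. Let $P$ consist of the rows whose atom is small for at least a $1/(8t)$ fraction of the witnesses, so $|P|\ge|B|/(8t)$. A row close to $a\in P$ is separated from $a$ by less than a $t^{-2}$ fraction of the witnesses. It thus belongs to at least half of the small atoms containing $a$. This gives (F$_t$), a contradiction.

So some run ends without a witness. Call a row $a$ of a nonsmall atom $D$ \emph{exposed} if, for some $e$, at least $\Lambda$ columns take the value $e$ at $a$ and on at most $|D|/t^3$ rows of $D$. Fewer than $|D|/(4t)$ rows are exposed, since otherwise those with the more popular $e$ give (S$_t$). For each unexposed row discard the fewer than $2\Lambda$ columns just described. A remaining column that is not mixed on $D$ is now constant on its unexposed rows. Cut these rows into parts of the required size; the remainders total at most $2|B|/t^2$.
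\end{proof}

We build a family of \emph{blocks}, starting with $A$ and the singletons. While there are a block $B$ and a scale $t$, not yet treated together, with $t$ noncritical for $B$ and $t^{\kappa+2}<|B|$, apply Lemma~\ref{lem:partition}. Discard its columns for good and declare its parts to be blocks. These parts have size at most $|B|/t$, so by induction $B$ gives rise to at most $|B|^2$ blocks. Fewer than $m^4\Lambda$ columns are therefore discarded in total.

From now on only the surviving columns are considered. The set $A$ is still $3m\Lambda$-independent and a $3m\Lambda$-antichain, and \emph{every block has a $t$-partition into blocks at each noncritical scale $t$}. We also have the following.
\begin{itemize}
\item[($*$)] If $t$ is noncritical for $B$ and $X,Y\subseteq B$ are disjoint sets of size at least $|B|/t^\lambda$, then at least $\Lambda$ columns equal $1$ on more than $|X|/t$ rows of $X$ and $0$ on more than $|Y|/t$ rows of $Y$.
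\end{itemize}
Indeed, take $a\in X$ showing that (S$_t$) fails for $P=X$, $e=1$, and $a'\in Y$ showing that it fails for $P=Y$, $e=0$. All but $2\Lambda/t$ of the columns with $v(a)=1$, $v(a')=0$ will do.

Call $B$ \emph{$(\ell,D)$-productive} if there is $\pi$ with $\max\pi\le m/\Lambda$ such that, for every set $Z$ of at most $|B|/D$ rows, $B\setminus Z$ contains at least $\ell$ rows that are $D$-free for $\pi$.

\begin{lemma}\label{lem:productive}
A block whose largest critical scale is $t$ is $(t^{1/3},t^{\lambda+1})$-productive. There are absolute constants $m_0,D_0$ such that a block of size at least $m_0$ with no critical scale is $(L,D_0)$-productive.
\end{lemma}
\begin{proof}
\emph{Case 1: {\rm(S$_t$)} holds.} Say that $v$ \emph{hits} $a$ if $v(a)=e$. Let $\pi_a$ be uniform on the columns provided for $a\in P$, let $\pi$ be the average of the $\pi_a$, and let $p(a)=\pi(v\text{ hits }a)$. Put $P_1=\{a\in P:p(a)\ge1/(64t)\}$.

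We claim that $|P_1|\ge|P|/2$. A $\pi$-random column hits on average at most $|P|/(64t)$ rows of $P\setminus P_1$. For all but $|P|/4$ rows $a$, therefore, half of the columns of $\pi_a$ hit at most $|P|/(8t)$ rows of $P\setminus P_1$. If $|P_1|<|P|/2$, then such rows in $P\setminus P_1$ give (S$_{2t}$), a contradiction.

Choose $\ell=\lceil t^{1/3}\rceil$ independent random rows $a_i$ from $P_1\setminus Z$, a set of size at least $|P|/4$. Given $a_i$, the columns that hit both $a_i$ and another chosen row have expected measure at most $4\ell p(a_i)/t$. Since $8\ell^2/t<1$, there is a choice in which, for every $i$, the columns hitting only $a_i$ have measure at least $1/(128t)$. Then \eqref{eq:dual} holds with $T=256t$.

\emph{Case 2: {\rm(F$_t$)} holds.} Put $u=t^\kappa$ and $\rho=u^{-\kappa-4}$. By Lemma~\ref{lem:finite} with $x=t^7$, it suffices to find $\pi_1$, not depending on $Z$ and with $\max\pi_1\le1/\Lambda$, and $t^{1400}$ pairwise nonclose rows of $P\setminus Z$ that are $\rho$-independent for $\pi_1$. If $|B|\le u^{\kappa+3}$, take $\pi_1$ uniform on $\Lambda$ disjoint column bases of $\mathbb R^B$ and choose the rows greedily.

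Otherwise take a $u$-partition with parts of size $p$. Its intersections with $P$ of size at least $p/(32t)$ are called \emph{cells}; they cover at least $|B|/(16t)$ rows. Apply ($*$) at scale $2t$ to the two halves of a cell $X$. It gives $\Lambda$ columns taking each value on at least $|X|/(6t)$ rows of $X$. Let $\pi_X$ be uniform on them, and let $\pi_1$ be the average of the $\pi_X$.

Choose $n=t^{1500}$ independent random rows $a_i$ from the union of the cells. Let $X_i$ be the cell of $a_i$, and choose $v_i\sim\pi_{X_i}$ independently. Let $E$ be the set deleted by Lemma~\ref{lem:peel} for these rows and $\pi_1$. Each of the following events has probability $o(1/t)$:
\begin{itemize}
\item some $a_i$ lies in $Z$, or two of the rows are close;
\item some $v_i$ is nonconstant on $X_j$ with $j\ne i$ (probability at most $16tn^2/u$);
\item some $v_i$ lies in $E$ (probability at most $n^2u^{\kappa+2}\rho$).
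\end{itemize}
Condition on cells and columns for which the second event fails. The off-diagonal entries of $(v_i(a_j))$ are then fixed. The diagonal entries are independent and take each value with probability at least $1/(6t)$. When a matrix is bordered by a row and a column, at most one value of the corner entry leaves its rank unchanged. So the expected rank is at least $n/(6t)$. Hence some outcome avoids all three events and has rank at least $n/(7t)$. A row basis of this matrix is as required.

\emph{Case 3: no scale is critical.} All constants in this case are absolute. Let $X,Y\subseteq B$ be disjoint and of constant density. Apply ($*$), and take a partition at a much larger constant scale. Each column from ($*$) equals $1$ on a part that contains a constant fraction of $X$, and $0$ on a part that contains a constant fraction of $Y$. By pigeonholing, there are $X'\subseteq X$ and $Y'\subseteq Y$ of constant density and $\Omega(\Lambda)$ columns equal to $1$ on $X'$ and $0$ on $Y'$.

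Start with $n_0$ disjoint sets, where $n_0$ is a large constant, and do this successively for all ordered pairs. We obtain $X_1,\dots,X_{n_0}$ of constant density. Let $\pi$ be the average of the uniform distributions on the families of columns found. Choose $a_i\in X_i\setminus Z$. For all $i\ne j$, some pattern $v_{ij}$ on these rows has $v_{ij}(a_i)=0$, $v_{ij}(a_j)=1$ and constant $\pi$-measure.

By Ramsey's theorem for triples, pass to rows $a_0,\dots,a_{L+1}$ such that, for $l\ne i,j$, the value $v_{ij}(a_l)$ depends only on the relative order of $i,j,l$. Put $I=\{a_1,\dots,a_L\}$ and consider the patterns with $i<j$. If they equal $1$ between $i$ and $j$, then the $v_{i,L+1}$ give on $I$ the indicators of all proper final segments or of all complements of singletons. Otherwise the $v_{0,j}$ give all final segments or all singletons. Symmetrically, the patterns with $i>j$ give all proper initial segments, all singletons, or all their complements. In every case, each $\varphi$ with sum zero has $\varphi\cdot v\ge\|\varphi\|_1/(2L)$ for one of these patterns. This proves \eqref{eq:dual}.
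\end{proof}

\begin{lemma}\label{lem:node}
There is an absolute constant $Q\ge L$ such that every block $B$ with $|B|\ge m_0$ has an integer $s\ge1$, a distribution $\pi$ with $\max\pi\le m/\Lambda$, and a random family of $L^s$ disjoint blocks in $B$ with the following properties.
\begin{itemize}
\item[\rm(i)] The blocks have the same size, which is at least $|B|/Q^{40(\kappa+2)s}$.
\item[\rm(ii)] Every transversal of the family is $Q^s$-free for $\pi$.
\item[\rm(iii)] Each column is nonconstant on a uniformly random member of the random family with probability at most $Q^{-30s}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $s=\lfloor\frac13\log_Lt\rfloor$ if $t$ is the largest critical scale, and $s=1$ if there is none. If $Q$ is a large power of two, then $B$ is $(L^s,D)$-productive with $2D\le Q^s$, and $u=Q^{40s}$ is noncritical. Take a $u$-partition. Call a part \emph{clean} if a $\pi$-random column is nonconstant on it with probability at most $u^{-1/2}$. At most $2u^{-1/2}|B|\le|B|/(2D)$ rows lie outside clean parts.

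A $D$-free set of $L^s$ rows in clean parts meets each part at most once, and by \eqref{eq:dual} every transversal of its parts is $2D$-free. Productivity lets us choose such families, pairwise disjoint, until they cover more than $|B|/(2D)$ rows. Take one of them at random. The probability in (iii) is at most $2D/u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Grow a random tree from $A$ by applying Lemma~\ref{lem:node} independently at each node whose block has at least $m_0$ rows. Write $B_w,s_w,\pi_w$ for the data at a node $w$. Let $h_w$ be the sum of $s$ over its strict ancestors, and put $\beta_w=Q^{-10h_w}$. Always $h_w\le\log_Lm$, and by (i) every leaf has $h_w=\Omega(\log m)$. The numbers $Q^{h_w-h_{w'}}$ sum to at most $1$ over each generation of nodes $w'$ below $w$. Hence, for $d\ge0$,
\begin{equation}\label{eq:kraft}
\sum\{\beta_{w'}:w'\text{ in the subtree of }w,\ h_{w'}\ge h_w+d\}\le2Q^{-8d}\beta_w.
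\end{equation}

Consider a path from the root to a leaf, an internal node $u$ on it, and its successor $u^+$. Let $y_u=\sum\beta_{w'}\pi_{w'}$, summed over $u$ and the internal nodes below $u$ outside the subtree of $u^+$. Call $u$ \emph{good} for the path if every later node $w$ of the path satisfies
\begin{equation}\label{eq:good}
y_u\{v:v\text{ is nonconstant on }B_w\}\le8\beta_uQ^{-30(h_w-h_{u^+})}.
\end{equation}
Let the path be generated by choosing uniformly random children. Condition on the path up to $u^+$ and on the tree outside the subtree of $u^+$. By (iii), the left side of \eqref{eq:good} multiplied by $Q^{30(h_w-h_{u^+})}$ is a nonnegative supermartingale along the path. It starts from at most $2\beta_u$. By the maximal inequality, $u$ is good with conditional probability at least $3/4$.

For each path, \emph{mark} a set of good nodes whose intervals $(h_u-s_u,h_u+2s_u)$ are pairwise disjoint. A minimal subcover of a finite union of intervals splits into two disjoint families. We can therefore arrange that the sum $M$ of $s_u$ over marked nodes is at least one sixth of the sum over good nodes. If $H$ is the value of $h$ at the leaf, then $\E M\ge\E H/8$.

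Now make each internal node \emph{active} with probability $1/2$ and give it a uniformly random favourite child, all independently. A leaf \emph{survives} if the marked nodes of its path are active, while each unmarked internal node on it is inactive and has its favourite on the path. The expected number of survivors is at least $\E\,2^{-H}L^M\ge2^{\E H}$, by Jensen's inequality. Fix an outcome with at least $m^c$ survivors, and form $I$ by taking a row from each.

Restrict the tree to the surviving paths, and let $\mathcal U$ be the set of nodes that still have at least two children. These nodes are active, so they are marked on every surviving path through them. We claim that, for $w\in\mathcal U$,
\begin{equation}\label{eq:spill}
\sum_{w'\in\mathcal U\setminus\{w\}}\beta_{w'}\pi_{w'}\{v:v\text{ is nonconstant on }B_w\}\le\tfrac12\beta_wQ^{-s_w}.
\end{equation}
Nodes $w'$ below $w$ have $h_{w'}\ge h_w+2s_w$ and contribute at most $2\beta_wQ^{-16s_w}$ by \eqref{eq:kraft}. Group the other nodes by their last common ancestor $u\in\mathcal U$ with $w$. Marking gives $d=h_w-h_{u^+}\ge s_u+s_w$, so $\beta_u\le\beta_wQ^{20d}$. By \eqref{eq:good}, this group contributes at most $8\beta_wQ^{-10d}$. Different $u$ have different $d$, and \eqref{eq:spill} follows.

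Represent each surviving leaf by its row, and each other remaining node by the representative of one of its children. For $z:I\to\mathbb R$, let $\|z\|$ be the maximum over $w\in\mathcal U$ of $Q^{s_w}/\beta_w$ times the oscillation of $z$ on the representatives of the children of $w$. This seminorm vanishes only on constants. By (ii), choose $0\le y_w\le\|z\|\beta_w\pi_w$ such that $z-d_{y_w}$ is constant on those representatives. Then \eqref{eq:spill} gives $\|z-\sum_wd_{y_w}\|\le\|z\|/2$. Iterating, $z$ differs by a constant from some $d_y$ with $0\le y\le2\|z\|\sum_{\mathcal U}\beta_w\pi_w$. Finally, $\|z\|\le m^{O(1)}$ when $|z|\le1$, so we may take $\pi$ proportional to $\sum_{\mathcal U}\beta_w\pi_w$.
\end{proof}

\subsection{From free sets to exact ties}\label{sec:round}

In this subsection $c,C$ are the constants of Theorem~\ref{thm:free}, with $C$ an integer.

\begin{lemma}\label{lem:round}
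Let $I$ be $T$-free for $\pi$, let $Tb\max\pi\le1$, and let $z:I\to\mathbb Z$ have $\osc z\le b$. There is a set $U$ of at most $Tb+|I|+1$ columns such that $z-d_U$ has oscillation at most $2|I|+2$ on $I$ and takes some value at least $\sqrt{|I|}/6$ times.
\end{lemma}
\begin{proof}
Choose weights $y\in[0,1]$ of total at most $Tb$ with $z-d_y$ constant. Passing to a vertex of the polytope of weights with the same total and the same $d_y|_I$, we may assume that at most $|I|+1$ weights are fractional. Round them independently at random. Each row has error at most $|I|+1$, with variance at most $(|I|+1)/4$. By Chebyshev's inequality, in some outcome three quarters of the rows have error at most $\sqrt{|I|+1}$. Apply the pigeonhole principle to these rows.
\end{proof}

\begin{lemma}\label{lem:equal}
For every $N\ge2$ there are integers $m,T=N^{O(1)}$ with the following property. If the row sums of a $0/1$ matrix with $m$ rows have oscillation at most $b\ge1$, then deleting at most $Tb$ columns leaves $N$ rows with the same sum.
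\end{lemma}
\begin{proof}
We may assume that $b$ is an integer. Take $q=N^{O(1)}$ large, with $q^c\ge36N^2$, and put $m=(q+2)N$ and $\Lambda=q^{C+1}b$. Let $E$ be given by Lemma~\ref{lem:peel} with $\rho=2q^5\Lambda+b$. If the rank outside $E$ is at least $q$, then some $q$ rows are $\rho$-independent. Their sums differ by at most $b$, so they form a $q^5\Lambda$-antichain. Apply Theorem~\ref{thm:free} and Lemma~\ref{lem:round}.

Otherwise delete $E$, and take a prime $p$ between $b+|E|$ and $2(b+|E|)$. By Lemma~\ref{lem:olson}, all but at most $q(p-1)$ of the remaining columns can be partitioned into sets with sum zero modulo $p$. Delete the others. The row sums are now multiples of $p$ with oscillation at most $(q+1)p$, so $N$ of them coincide.
\end{proof}

The next lemma produces a tie at the top.

\begin{lemma}\label{lem:close}
For large $k$ there are integers $q,\Lambda=k^{O(1)}$ with the following property. Let $H,X,W$ be disjoint sets of vertices of $G$ with $|X|=q$, and let $b$ be a positive integer. Suppose that $\theta\le d_H\le\theta+b$ on $X$ and $d_H\le\theta-\Lambda b$ on $H\cup W$. If $X$ is $\Lambda b$-independent and a $\Lambda b$-antichain with respect to the columns $W$, then $\tp(G)\ge k$.
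\end{lemma}
\begin{proof}
Put $p=k^3$, take $q$ with $q^c\ge p^4$, and put $\Lambda=q^{C+10}$. Reserve $p(2p+2)$ disjoint column bases of $\mathbb R^X$ in $W$. Theorem~\ref{thm:free}, applied to the other columns of $W$, gives a set $I_0\subseteq X$ of size at least $p^4$ which is $q^C$-free for some $\pi$ with $\max\pi\le1/(q^{C+3}b)$.

Fix a reserved basis $J$ and a set $O$ of $p-1$ rows. Call a row $a$ \emph{stuck} if $d_P(a)=d_{P'}(a)$ whenever $P,P'\subseteq J$ satisfy $d_P=d_{P'}$ on $O$. Some $2^q/(q+1)^p$ subsets of $J$ have the same sums on $O$. If $j$ rows are stuck, then the indicator vectors of these subsets lie in an affine subspace of codimension $j$. Such a subspace contains at most $2^{q-j}$ points of $\{0,1\}^q$, so $j\le p\log_2(q+1)$.

Choose distinct $a_1,\dots,a_p\in I_0$ at random, let $I$ be their set, and assign $2p+2$ of the bases to each index. By the union bound we can ensure that no $a_i$ is stuck for $O=I\setminus\{a_i\}$ in any of its bases. Each such basis thus contains sets $P,P'$ such that replacing $P$ by $P'$ lowers the degree of $a_i$ and does not change the other degrees in $I$. Let $K$ be the union of all the sets $P$.

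Apply Lemma~\ref{lem:round} to $z=-d_{H\cup K\cup I}$ on $I$, whose oscillation is at most $q^3b$. In $G[H\cup K\cup I\cup U]$, at least $k$ vertices of $I$ have the same degree, and the other degrees in $I$ exceed it by at most $2p+2$. Make all the replacements belonging to those other vertices. The common degree is at least $\theta$, and fewer than $\Lambda b$ vertices outside $H$ are present. It is therefore the maximum degree.
\end{proof}

\subsection{Configurations that force many vertices of maximum degree}\label{sec:conf}

If $\tp(G)<k$, then $G$ has no clique or independent set of order $k$. Greedy colouring gives the following fact for $d\ge1$.
\begin{itemize}
\item[($\dagger$)] If every vertex in a sequence has fewer than $d$ later neighbours, or every vertex has fewer than $d$ later non-neighbours, then the sequence has length less than $2kd$. In particular, deleting fewer than $2kd$ vertices from any set leaves a set in which each vertex has at least $d$ non-neighbours.
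\end{itemize}

A \emph{star system of order $k$} consists of vertices $x_1,\dots,x_{k^4}$ and sets $Y_1,\dots,Y_{k^4}$ of size $k^4$, all disjoint, such that in $G$ or in its complement each $x_i$ is adjacent to all of $Y_i$ and to no vertex of any other $Y_j$.

\begin{lemma}\label{lem:stars}
For large $k$, a graph containing a star system of order $k$ has $\tp(G)\ge k$.
\end{lemma}
\begin{proof}
Suppose first that the stars lie in $G$. Let $d_1\ge\dots\ge d_k$ be the largest degrees in the graph induced by the $x_i$. While $d_k<(1-1/k)d_1$, delete the $k-1$ vertices of largest degree and recompute. This stops after $O(k\log k)$ rounds. Now add $d_1-d_j$ vertices from the star of the $j$th vertex, for each $j\le k$. At most $d_1$ vertices are added, so the maximum degree is $d_1$ and it is attained $k$ times.

Suppose that the stars lie in the complement and that $\tp(G)<k$. Shrink each $Y_i$ to size $k$. By ($\dagger$), deleting fewer than $4k^3$ vertices from their union leaves a set $Y$ in which every vertex has at least $2k^2$ non-neighbours. Take a set $I$ of $k$ vertices $x_i$ with $Y_i\subseteq Y$. Form $Y'\subseteq Y$ by keeping only $d_I(x_i)$ vertices of each of these $Y_i$. In $G[I\cup Y']$ every vertex of $I$ has degree $|Y'|$, and the other degrees are at most $|Y'|-k^2+k$, a contradiction.
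\end{proof}

\begin{lemma}\label{lem:platform}
For large $k$ there is $N=k^{O(1)}$ with the following property. Let $H,X,W$ be disjoint with $|X|=N\le|W|$. Suppose that $d_H=\theta$ on $X$, that $d_H\le\theta-N$ on $H\cup W$, and that any two vertices of $X$ are distinguished by at least $|W|/k^6$ vertices of $W$. Then $\tp(G)\ge k$.
\end{lemma}
\begin{proof}
Suppose not. Take $q,\Lambda$ from Lemma~\ref{lem:close}, put $r=100qk^5$, and choose
\[
r\Lambda\ll s_2\ll m\ll n\ll1/\varepsilon\ll s_1\ll n_1\ll N.
\]
By random sampling, choose disjoint $J_1,J_2\subseteq W$ with $|J_i|=s_i^2$ such that each pair in $X$ is distinguished by at least $s_i^2/(2k^6)$ vertices of $J_i$. Shrink $X$ so that $d_{J_1}$ and $d_{J_2}$ are constant on it; still $n_1\ll|X|$. Then $X$ is a $\Lambda$-antichain with respect to $J_2$. For a uniformly random $J\subseteq J_i$, distinct $a,a'\in X$ and any integer $j$,
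\begin{equation}\label{eq:hash}
\Pr(d_J(a)-d_J(a')=j)\le k^4/s_i.
\end{equation}
Also, with probability $1-o(1)$, the function $d_J$ takes at most $3ks_i$ values on $X$.

\emph{Step 1: the adjacency matrix of $X$ is nearly of low rank.} Fix $R\subseteq X$ of size $n_1$. Let $J\subseteq J_1$, and let $D\subseteq R$ be a level set of $d_J$, with value $j$. By Lemma~\ref{lem:close} for $H\cup J$, no $q$ rows of $D$ are $\Lambda$-independent with respect to $\{v\in X:d_J(v)\le j-\Lambda\}$. Using $J_1\setminus J$ instead gives the same conclusion for $\{v\in X:d_J(v)\ge j+\Lambda\}$. By Lemma~\ref{lem:peel}, $D$ has rank less than $2q$ on the columns of $X$ once we exclude those with $|d_J(v)-j|<\Lambda$ and at most $2n_1\Lambda$ others.

Let $J$ be random, and let $V$ be a sequence of $n$ independent random columns from $X$. Call $a\in R$ \emph{bad} if its level set has rank at least $2q$ on $V$. By \eqref{eq:hash}, this has probability at most $s_1^{-1/2}$. Outside an event of probability $s_1^{-1/4}$ for $V$, the expected fraction of bad rows is thus at most $s_1^{-1/4}$. Fix such a $V$.

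Let $\Pi$ be the orthogonal projection onto the column space of the $R\times V$ matrix, and put $\eta=2n^2k/(\varepsilon n_1)$. While some row has $\Pi_{aa}>\eta$, remove it and recompute $\Pi$. A removal either lowers the rank or multiplies the Gram determinant of a column basis by $1-\Pi_{aa}$. This determinant is a positive integer at most $n_1^n$. Hence at most $n(1+n\eta^{-1}\log n_1)\le\varepsilon n_1$ rows are removed.

Let $r'$ be the final rank, and suppose $r'\ge1$. The bad rows contribute at most $\eta n_1s_1^{-1/4}=o(1)$ to the trace of $\Pi$ in expectation. With probability at least $1/2$, therefore, at most $3ks_1$ level sets of rank less than $2q$ carry trace at least $r'/2$. Cauchy--Schwarz and \eqref{eq:hash} give
\[
\frac12\cdot\frac{(r'/2)^2}{2q\cdot3ks_1}\le\E\sum_{d_J(a)=d_J(a')}\Pi_{aa'}^2\le\Bigl(\frac{k^4}{s_1}+\eta\Bigr)r'.
\]
So $r'\le r$. Averaging over $R$, the matrix formed by $n$ independent random rows and $n$ independent random columns of $X$ has expected rank at most $2r$.

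Expose this matrix one row and one column at a time. At some step the rank increases with probability at most $2r/n$. Fix the earlier rows and columns so that their matrix has rank at most $8r$ and the conditional probability of an increase is at most $8r/n$. Let $T$ be a row basis of that matrix, and let $u_v\in\{0,1\}^T$ be the adjacency vector of $v$ to $T$. There are then vectors $c_a\in\mathbb R^T$ such that $\mathbf 1_{av}=c_a\cdot u_v$ for all but an $8r/n$ fraction of the pairs in $X$. A random choice gives $X'\subseteq X$ of size $m$ with
\begin{equation}\label{eq:lowrank}
\mathbf 1_{av}=c_a\cdot u_v\quad\text{for all distinct }a,v\in X'.
\end{equation}

\emph{Step 2: cancelling the edges inside a level set.} Say that a set $\Gamma$ \emph{represents} $v$ if $u_v$ is a combination of the $u_w$, $w\in\Gamma$, with coefficients in $\{0,\pm1\}$. If no member of a sequence is represented by its predecessors, then all its subset sums are distinct. Its length $p$ satisfies $2^p\le(p+1)^{8r}$, so $p\le d:=r^2$.

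Put $M=2kd$ and $g=Md+k$. By \eqref{eq:hash} and counting pairs, choose $J\subseteq J_2$ so that every interval of length $2g$ contains at most $m/(2Md)$ of the values $d_J(v)$, $v\in X'$. Start with empty sets $\Gamma_1,\dots,\Gamma_M$, and go through $X'$ in increasing order of $d_J$. Insert each vertex into the first $\Gamma_i$ that does not yet represent it, if there is one. At most $Md$ vertices are inserted. Hence there is a level set $D\subseteq X'$ of $d_J$, of size at least $m/(2s_2^2+2)$, whose value is more than $g$ away from that of every inserted vertex. Restrict each $\Gamma_i$ to the vertices below this value. It still represents every vertex of $D$.

Choose greedily $\Gamma\subseteq D$ of size at most $d$ that represents all of $D$. To each $w\in\Gamma$ and each sign assign $k$ of the sets $\Gamma_i$, using each set at most once. In each assigned set write $\pm u_w=\sum_Pu_v-\sum_{P'}u_v$, with the assigned sign. Let $K_0$ be the union of the sets $P$. For any $k$-set $I\subseteq D$, replacing suitable sets $P$ by $P'$ gives $K\subseteq\bigcup\Gamma_i$ with $\sum_{K\cup I}u_v=\sum_{K_0}u_v$. By \eqref{eq:lowrank},
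\[
d_{K\cup I}(a)=d_{K_0}(a)-c_a\cdot u_a\qquad(a\in I).
\]
The right side does not depend on $I$. Since $\Gamma_1$ represents $a$, the term $c_a\cdot u_a$ is an integer in $[-d,d]$. So we can choose $I$ on which the right side is constant. The vertices of $I$ then have the same degree in $G[H\cup J\cup K\cup I]$. The gaps $g$ and $N$ make this the maximum degree, a contradiction.
\end{proof}

\begin{lemma}\label{lem:far}
There is an integer $K_0$ such that the following holds for large $k$. Let $P,W$ be disjoint sets of $n=k^{K_0}$ vertices each, and suppose that any two vertices of $P$ are distinguished by at least $n/k$ vertices of $W$. Then $\tp(G)\ge k$.
\end{lemma}
\begin{proof}
Suppose not. Take $q,\Lambda,N$ from Lemmas~\ref{lem:close} and~\ref{lem:platform}. Put $\delta=k^{-3}$ and $\gamma=k^{-5}$, and choose $kq\Lambda N\ll1/g\ll1/\varepsilon\ll s\ll1/\beta\ll n$.

Start with $V=P$. Say that $w\in W$ \emph{shadows} $a\in V$ if $w$ is not adjacent to $a$ and fewer than $\delta n$ neighbours of $a$ in $V$ are nonadjacent to $w$. Repeatedly delete from $V$ a vertex shadowed by more than $n/(4k)$ vertices. By ($\dagger$), each $w$ shadows fewer than $2k\delta n$ vertices at the moment of their deletion. So at most $8k^2\delta n\le n/2$ vertices are deleted.

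Identify vertices with their adjacency vectors on the final set $V$, and put $\ip f{f'}=n^{-1}\sum_{v\in V}f(v)f'(v)$. For any $y:V\to[0,1]$, sampling each $v$ with probability $sy(v)/n$ gives a set $H$ in the support of $y$ with
\begin{equation}\label{eq:sample}
|H|\le2s,\qquad|d_H(v)-s\ip yv|\le s^{2/3}\quad(v\in P\cup W).
\end{equation}
It suffices to find $y$ and disjoint sets $X_0,W_0$ such that
\begin{itemize}
\item $W_0$ contains the support of $y$, and $|X_0|\ge N(2s+1)$;
\item $\ip ya\ge\ip yw+g$ for all $a\in X_0$ and $w\in W_0$;
\item any two vertices of $X_0$ are distinguished by at least $\gamma n/2$ vertices of $W_0$.
\end{itemize}
Indeed, Lemma~\ref{lem:platform} then applies to $H$, a level set of $d_H$ in $X_0$, and $W_0\setminus H$.

\emph{Case 1: for some $a\in V$, the set $X_0=\{u\in V:\|u-a\|^2\le\gamma\}$ has size at least $\beta n$.} By ($\dagger$), delete at most $\delta n/4$ vertices from $N(a)\cap V$ to obtain a set $Y$ in which every vertex has at least $\delta n/(8k)$ non-neighbours. Let $W'$ consist of the vertices of $W$ with at least $\delta n/2$ non-neighbours in $N(a)\cap V$. We have $d_Y\ge|Y|-\gamma n$ on $X_0$ and $d_Y\le|Y|-\delta n/(8k)$ on $Y\cup W'$. A vertex of $W$ that distinguishes two members of $X_0$ is nonadjacent to one of them, so it shadows that member or lies in $W'$. Thus $y=\mathbf 1_Y$ and $W_0=Y\cup W'$ are as required.

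\emph{Case 2: there is no such $a$.} Among the averages of $\varepsilon n$ distinct vertices of $V$, let $b$ have the largest norm, and put $\theta=\|b\|^2$. Any average $b'$ of at least $\varepsilon n$ vertices has $\|b'\|\le\|b\|$, so
\begin{equation}\label{eq:soft}
\ip b{b'}\le\theta-\|b-b'\|^2/2.
\end{equation}
In particular, fewer than $\varepsilon n$ vertices $v\in V$ have $\ip bv>\theta$. Put $D=\{v\in V:\ip bv\ge\theta-3g\}$.

Suppose that $|D|\le gn/10$. The vertices defining $b$ have average $\ip bv$ equal to $\theta$, so at least $g\varepsilon n/2$ of them have $\ip bv\ge\theta-g$. Among these choose greedily a set $X_0$ of size at least $g\varepsilon/(2\beta)$ with pairwise squared distances greater than $\gamma$. Then $W_0=V\setminus D$ and $y=b\mathbf 1_{W_0}$ are as required.

Suppose finally that $|D|>gn/10$, and put $\sigma=\sqrt{6g}$. By \eqref{eq:soft}, the average of any $\varepsilon n$ vertices of $D$ is within $\sigma$ of $b$. Hence, for any $f:V\to[0,1]$, fewer than $2\varepsilon n$ vertices $a\in D$ have $|\ip f{a-b}|>\sigma$. Also, at most $\beta n$ vertices have $\|a-b\|^2<\gamma/4$. A random choice therefore gives $a_1,\dots,a_q\in D$ with
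\[
\ip b{a_i}\le\theta,\qquad\|a_i-b\|^2\ge\gamma/4,\qquad|\ip f{a_i-b}|\le\sigma\quad\text{for }f\in\{1,b\}\cup\{a_j:j\ne i\},
\]
and a set $W_0\subseteq V\setminus\{a_1,\dots,a_q\}$, omitting at most $gn$ vertices of $V$, on which $\ip bv\le\theta$ and $|\ip v{a_i-b}|\le\sigma$ for all $i$.

Put $e_i=\ip{a_i}{a_i-b}\ge\gamma/8$, and let $y$ be the restriction to $W_0$ of the convex combination
\[
b+\sum_i\frac{\gamma}{8qe_i}(a_i-b).
\]
Then $\ip y{a_i}$ is within $2\sigma$ of $\theta+\gamma/(8q)$, while $\ip yv\le\theta+2\sigma$ on $W_0$. If $|\varphi_j|=\|\varphi\|_\infty=1$, then $|\ip{\sum\varphi_ia_i}{a_j-b}|\ge\gamma/9$. So the $a_i$ are $\gamma n/(9q)$-independent with respect to $V$. Their degrees into $V$ differ by at most $2\sigma n$, so they also form a $\gamma n/(20q)$-antichain. Take $H$ from \eqref{eq:sample}. Lemma~\ref{lem:close} applies to $H$, the $a_i$ and $W_0\setminus H$, with the parameter $b$ there equal to $\lceil5\sigma s\rceil$. This is a contradiction.
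\end{proof}

\subsection{Small graphs}\label{sec:h}

Put $\kappa=3K_0$ and $\lambda=100\kappa+200$. Let $K$, and then $j_0$, be large absolute constants. Say that an integer $j$ is \emph{attained} in an $n$-vertex graph if $j^K$ independent random vertices induce a graph with $\tp\ge j$ with probability at least $1/2$. The \emph{distance in $U$} between two vertices is the number of vertices of $U$ that distinguish them.

\begin{lemma}\label{lem:attain}
Let $j\ge j_0$ and $n\ge j^{3K}$. Each of the following implies that $j$ is attained.
\begin{itemize}
\item[\rm(a)] Some set $U$ with $|U|\ge n/j$ has edge density less than $j^{-3}$ or greater than $1-j^{-3}$.
\item[\rm(b)] Some set $U$ with $|U|\ge n/j$ contains at least $|U|/j$ \emph{lonely} vertices. A vertex is lonely if fewer than $|U|/j^\kappa$ vertices of $U$ are at distance at most $|U|/j$ from it in $U$.
\item[\rm(c)] There are disjoint sets $X,Y$ of size at least $n/j^\lambda$ such that, in $G$ or in its complement, every vertex of $Y$ has at most $|X|/j^9$ neighbours in $X$ and every vertex of $X$ has at least $|Y|/j^\lambda$ neighbours in $Y$.
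\end{itemize}
In case {\rm(c)}, $G$ also contains a star system of order $j$.
\end{lemma}
\begin{proof}
All the following statements hold with probability $1-o(1)$. The sampled vertices are distinct. In (a), the first $j$ that lie in $U$ form an independent set or a clique. In (b), take $(2j)^{K_0}$ lonely vertices from the first half of the sample and as many vertices of $U$ from the second half. The former have pairwise distances greater than $|U|/j$, and by Chernoff's inequality Lemma~\ref{lem:far} applies with $k=2j$.

In (c), take $j^4$ vertices of $X$ from the first half. For each of them, the expected fraction of its neighbours in $Y$ that are adjacent to another one is at most $j^{-5}$. So each has at least $n/(2j^{2\lambda})$ private neighbours, and the second half contains $j^4$ of these. Apply Lemma~\ref{lem:stars}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
Put $C_1=K\lambda^3$. Choose a large constant $B$, and then a much larger constant $A$. We prove by induction on $k\ge1$ that every graph $G$ with $n\ge k^A$ vertices has an induced subgraph on at most $k^B$ vertices with at least $k$ vertices of maximum degree. Ramsey's theorem handles $k\le j_0$.

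Let $\ell$ be the largest attained integer not exceeding $k^{C_1}$; note that $2$ is attained. If $\ell\ge k$, we are done. By Lemma~\ref{lem:stars}, we are also done if $G$ contains a star system of order $k$. Assume that neither happens. Put $t=\max\{\ell,j_0\}$, $u_1=t^K$ and $u_{i+1}=u_i^\lambda$, so that $u_4=t^{C_1}\le k^{C_1}$. Then (a) and (b) fail for $u_1\le j\le u_4$, and (c) fails whenever $j\ge u_1$ and $n\ge j^{3K}$.

\begin{claim}\label{cl:blowup}
Let $u\in\{u_1,u_2,u_3\}$, $|U|\ge n/u$ and $p\le u$. For independent random $x_1,\dots,x_p\in U$, the following holds with probability at least $1-u^{-4}$. The $x_i$ are distinct, and there are disjoint sets $U_1,\dots,U_p\subseteq U$ of size at least $2n/u^\lambda$ such that, for $i\ne l$, each $v\in U_i$ has at most $n/k^{B+C_1}$ \emph{exceptional} vertices $w\in U_l$, meaning those with $\mathbf 1_{vw}\ne\mathbf 1_{x_ix_l}$.
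\end{claim}
\begin{proof}
Put $j=u^{100}$, and take a maximal set of nonlonely vertices with pairwise distances greater than $2|U|/j$. It has at most $j^\kappa$ members. So the nonlonely vertices split into at most $j^\kappa$ classes of diameter at most $4|U|/j$. Cut the classes into parts of size $\lceil|U|/j^{\kappa+1}\rceil$. Since (b) fails, at most $3|U|/j$ vertices are left over.

Resampling $x_i$ and $x_l$ within their parts changes their adjacency with probability at most $8/j$. With probability at least $1-u^{-4}$, therefore, the $x_i$ lie in distinct parts and every two of these parts have exceptional pairs of density at most $u^{-50}$.

Let $X_0,Y_0$ be two of the parts. We clean them in rounds $j=u,u^2,u^4,\dots$, and write $\delta=j^{-20}$. At the start of a round, each remaining vertex of $Y_0$ has at most $\delta|X_0|$ exceptional vertices remaining in $X_0$. Initially this is arranged by deleting at most $u^{-30}|Y_0|$ vertices. Delete the vertices of $X_0$ that have at least $\delta^3|Y_0|$ remaining exceptional vertices. There are fewer than $\delta^{1/2}|X_0|$ of them, since otherwise they give (c). Deleting at most $\delta|Y_0|$ vertices of $Y_0$ now establishes the hypothesis for the next round.

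Stop after the first round with $\delta\le k^{-B-C_1}$. All rounds have $n\ge j^{3K}$, since $A$ is large. Each part has lost at most a $2u^{-10}$ fraction. Doing this separately for all pairs leaves at least half of every part.
\end{proof}

Apply the claim with $u=u_1$, $U=V(G)$ and $p=\ell^K$. Since $\ell$ is attained, we obtain an induced subgraph $F$ of the sample with at least $\ell$ vertices of maximum degree, and corresponding sets $U_i$ for $i\in V(F)$. As (a) fails, the claim with $p=2$ gives a nearly anticomplete pair $U_i',Z_i\subseteq U_i$, and then a nearly complete pair $X_i,Y_i\subseteq U_i'$. All these sets have size at least $2n/u_4$.

We select subsets of the $X_i$, and then of the $Y_i$ and $Z_i$, one set at a time. After each selection we discard from the other sets all vertices exceptional for a selected vertex. At most $k^B$ vertices will be selected, so every set retains at least $n/u_4$ vertices, and all the prescribed adjacencies hold exactly between the selected subsets.

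Put $k'=\lceil k/\ell\rceil\le k/\sqrt\ell$, $s=(k')^B$ and $D=su_4^7$. Since $t\le\ell^{\log_2j_0}$, we have $n/u_4\ge(k')^A$. By induction, select in $X_i$ a graph $H_i$ on at most $s$ vertices with at least $k'$ vertices of maximum degree.

In $Y_i$ select $D-\Delta(H_i)$ vertices, each with at least $s$ non-neighbours among them. To do so, note that the remaining set $Y$ has non-edge density at least $u_4^{-3}$. It therefore has a nonempty subset in which each vertex has at least $|Y|/(3u_4^3)\ge D$ non-neighbours. A random subset of it of the required size works, by Chernoff's inequality. Finally, select any $s-|V(H_i)|+\Delta(H_i)$ vertices of $Z_i$.

The vertices selected from each $U_i$ induce a graph with exactly $D+s$ vertices and maximum degree exactly $D$, attained at least $k'$ times. Their union is obtained by substituting these graphs for the vertices of $F$. It has at least $\ell k'\ge k$ vertices of maximum degree, and its order is at most $\ell^K(D+s)\le k^B$.
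\end{proof}

\subsection{The number of deletions}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:h} and Ramsey's theorem, $f_k(G)$ exists. We may assume that $\Delta=\Delta(G)\ge1$, that $G$ has more than $r=k^C\sqrt\Delta$ vertices, and, after increasing $C$, that $k$ is large. Suppose that $f_k(G)>r$. Take $m\ge N$ and $T\ge2$ from Lemma~\ref{lem:equal} for $N=h(k)+1$; both are $k^{O(1)}$. Put $A=12T^2m$, choose $t$ with $kA\ll t$, and put $L=t^3$. The constant $C$ is chosen last, so that every deleted set below has size at most $r/2$.

\begin{claim}\label{cl:gap}
Let $|Z|\le r/2$ and $S=V(G)\setminus Z$. If $m$ vertices of $Z$ have $d_S\in[\theta,\theta+b]$, where $1\le b\le r/(2T)$, then $\Delta(G[S])>\theta-Tb-m$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:equal}, delete at most $Tb$ vertices from $S$ so that $N$ of the $m$ vertices have the same degree into the rest. Put back an induced subgraph of these $N$ vertices with $k$ vertices of maximum degree. Those $k$ vertices have equal degree at least $\theta-Tb$, while the degrees in $S$ are at most $\Delta(G[S])+m$. Since $f_k(G)>r$, the claim follows.
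\end{proof}

For an induced subgraph $H$ and $Y\subseteq V(H)$, put
\[
\omega_H(Y)=\sum_{v\in Y}\bigl(\Delta(H)-\deg_H(v)\bigr),\qquad Q_H(Y)=\omega_H(Y)+e(Y).
\]
Thus $Q_H(Y)=|Y|\Delta(H)-|E(H)|+|E(H-Y)|$.

Delete vertices from $G$ \emph{greedily}, always taking one of maximum current degree, and divide them into consecutive groups of $m$. Let $w_i$ be the drop in maximum degree during group $i$. Suppose that $w_i\le\sqrt\Delta$ and $1\le J\le t$. Applying Claim~\ref{cl:gap} to group $i$ after $J$ more groups, with $b=w_i+(J+1)m$, gives
\[
w_{i+1}+\dots+w_{i+J}\le Tw_i+4TJm.
\]
Taking $J=2T$ shows that, if $w_i>8Tm$, one of the next $2T$ drops is smaller. Some $i\le\sqrt\Delta+1$ has $w_i\le\sqrt\Delta$. Hence some $i\le(2T+1)(\sqrt\Delta+1)$ has $w_i\le8Tm$. With $J=t$, we see that the next $t$ deletions lower the maximum degree by at most $At$. We obtain a graph $H$ and a $t$-set $X$ with $Q_H(X)\le At^2$.

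Whenever a graph obtained from $H$ by at most $L$ deletions has a $t$-set with a smaller value of $Q$, replace $(H,X)$ by that pair. This stops after at most $At^2$ steps. For the final pair, omit the subscript $H$ and write $Q(X)=\rho t^2/2$, so that $\rho\le2A$.

Put $E_0=2Tm$. There is $M=O(mT\log t)$ with the following property.
\begin{itemize}
\item[($\ddagger$)] If $Y\subseteq V(H)$, $|Y|\le L$, and $M$ vertices of $Y$ have degree at least $\theta\ge\Delta(H)-t^6$ into $H-Y$, then $\Delta(H-Y)\ge\theta-E_0$.
\end{itemize}
Indeed, these degrees exceed $\theta-E_0$ by amounts in $[E_0,E_0+t^6]$. So $m$ of the amounts lie in one interval $[x,x+x/(2T)]$ with $x\ge E_0$, and Claim~\ref{cl:gap} applies. Put $E=4AM+E_0+1$.

\begin{claim}\label{cl:discrepancy}
We have $\rho\ge1/(2k)$ and $\Delta(H)-\Delta(H-X)\le t^6$. Every $Y\subseteq X$ satisfies
\[
\omega(Y)/2+e(Y)\ge\rho|Y|^2/2-Et.
\]
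\end{claim}
\begin{proof}
The last inequality is trivial if $|Y|<2M$, so assume otherwise. Extend $Y$ by greedy deletion to sets $Y_j$ of size $j$, for $|Y|\le j\le L$. Put
\[
D_j=\Delta(H)-\Delta(H-Y_j),\qquad P_j=Q(Y_j)-\omega(Y)/2.
\]
Then $P_{j+1}=P_j+D_j$. The nonnegative numbers $\Delta(H)-d_{V(H)\setminus Y_j}(v)$, for $v\in Y_j$, have sum $2Q(Y_j)-\omega(Y_j)\le2P_j$. So $M$ of them are at most $2P_j/(j-M)$. As long as this is at most $t^6$, ($\ddagger$) gives $D_j\le2P_j/(j-M)+E_0$. With $i=j-M$, this means that
\[
\frac{P_{j+1}}{(i+1)(i+2)}\le\frac{P_j}{i(i+1)}+\frac{E_0}{(i+1)(i+2)}.
\]
By induction, for all $j\le L$ we obtain
\begin{equation}\label{eq:clone}
D_j\le2pj+E_0\le t^6,\qquad\text{where }p=\frac{\omega(Y)/2+e(Y)}{(|Y|-M)^2}+\frac{E_0}{|Y|-M}.
\end{equation}
The same induction keeps $2P_j/(j-M)\le2pj$ below $t^6$, since $p\le At^2+E_0$.

The choice of $(H,X)$ gives $\sum_{l=0}^{t-1}(D_{j+l}-D_j)\ge\rho t^2/2$ for $|Y|\le j\le L-t$. Summing over $j$ gives $D_L\ge\rho(L-2t)$. With \eqref{eq:clone}, this yields $2p\ge\rho-1/t$, and the required inequality follows.

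Finally take $Y=X$. Each graph in the process has fewer than $k$ vertices of maximum degree, so $D_L\ge(L-t)/k-1$. Now \eqref{eq:clone} gives the two remaining assertions.
\end{proof}

Taking $Y=X$ in the claim shows that $\omega(X)\le2Et$ and $t^2/(5k)\le e(X)\le\rho t^2/2$. Hence $e(Y)\ge\rho|Y|^2/2-2Et$ for every $Y\subseteq X$. Every cut of $G[X]$ therefore has at most
\[
e(X)-\rho t^2/4+4Et\le e(X)/2+4Et
\]
edges. Since $E=k^{O(1)}\log t$, with exponent independent of the choice of $t$, Lemma~\ref{lem:cut} gives a clique of order at least $t^{1/3}$ in $X$.

Put $S=V(H)\setminus X$. The set $X$ minimizes $e(S)$ among $t$-subsets of $V(H)$. Exchanging $v\in X$ with $u\in S$ shows that
\begin{equation}\label{eq:swap}
d_S(u)+\mathbf 1_{uv}\le d_S(v).
\end{equation}
So $d_S\ge\Delta(G[S])$ on $X$. By ($\ddagger$), fewer than $M$ vertices of $X$ have $d_S>\Delta(G[S])+E_0$. The clique thus contains a $k$-set $I$ on which $d_S$ has a constant value $x$.

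We finish as in~\cite{LZ}. In $G[S\cup I]$, the vertices of $I$ have degree $x+k-1$. By \eqref{eq:swap}, a vertex of $S$ has degree at most $(x-1)+k$ if it has a neighbour in $I$, and at most $x$ otherwise. Hence $I$ consists of vertices of maximum degree, contradicting $f_k(G)>r$.
\end{proof}

\end{document}
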